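\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{A Simple Weakly Robust PTAS for Minimum Clique Partition\\ in Unit Disk Graphs Using Only Adjacency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering the vertices of a unit disk graph (UDG) by as few disjoint cliques as possible. Pirwani and Salavatipour gave a weakly robust polynomial time approximation scheme (PTAS) for this problem when the graph comes with edge-lengths. We give a short, self-contained proof of their theorem. The key fact is that any union $U$ of two cliques of a UDG contains at most four vertices such that $U$ remains a union of two cliques when any one common neighbor of these vertices is added. After guessing these vertices, we can find an optimal partition with a bounded number of cliques by solving a 2-SAT instance.

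The algorithm never reads the edge-lengths. It is therefore a PTAS for UDGs given by an adjacency matrix, whose existence Pirwani and Salavatipour left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Unit disk graphs describe wireless networks in which all nodes have the same range. A \emph{realization} of a graph $G=(V,E)$ places its vertices in the Euclidean plane so that two distinct vertices are adjacent exactly when their distance is at most $1$. A graph that has a realization is a \emph{unit disk graph} (UDG). Deciding whether a realization exists is NP-hard~\cite{BK}, so it matters whether an algorithm is given coordinates, edge-lengths, or only the graph. We are concerned with the following clustering problem.

\medskip
\noindent{\bf Minimum clique partition (MCP):} Given a UDG, split its vertex set into the least possible number of cliques.
\medskip

MCP is NP-hard, and Cerioli et al.~\cite{CFFP} gave a $3$-approximation that uses a realization. Pemmaraju and Pirwani~\cite{PP} gave an $8$-approximation that uses only the graph. Pirwani and Salavatipour~\cite{PS} obtained a PTAS from edge-lengths, with running time $n^{\tilde O(1/\eps^4)}$, and asked whether adjacency alone is enough. Dumitrescu and Pach~\cite{DP} reduced the time to $n^{O(1/\eps^2)}$ when a realization is given. Koana, Purohit and Simonov~\cite{KPS} solve MCP exactly in time $2^{O(\sqrt n)}$, again from a realization. In contrast, the graph alone suffices to find a maximum clique~\cite{RS,FFS}, and to approximate maximum independent set and minimum dominating set arbitrarily well~\cite{NHK}.

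The algorithms of~\cite{PS,DP,KPS} all rest on the \emph{separation theorem} of Capoyleas, Rote and Woeginger~\cite{CRW}: some optimal partition has cliques with pairwise non-overlapping convex hulls. The shortest proof we know is in~\cite{DP}. It minimizes the total perimeter of the hulls and then analyzes the conflicts among the ``petals'' of two overlapping hulls. To use this theorem without coordinates, \cite{PS} guesses a separating line for each pair of cliques and locates each vertex relative to that line from six edge-lengths, using Heron's formula and a case analysis of quadrilaterals.

\subsubsection*{Our Results and Techniques:}

We prove the main theorem of~\cite{PS}, with the same running time and without using the edge-lengths (Theorem~\ref{thm:main}). As in~\cite{PS}, the algorithm is \emph{weakly robust}: it accepts every graph, it outputs a clique partition or a certificate that the graph is not a UDG, and its approximation guarantee applies to UDGs.

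The simplification comes from not trying to determine the clique of each vertex. It is enough to leave each vertex a choice of two cliques, because 2-SAT can make the remaining choices. Number the cliques of an optimal partition and push vertices toward low numbers as far as possible. Then no vertex can be absorbed by two cliques that precede its own, and we show that four vertices of those two cliques witness this for all vertices at once. So, once the witnesses are guessed, each vertex belongs to one of the first two cliques whose witnesses it is adjacent to. This argument needs no simultaneous separation of the cliques, no perimeters or petals, and no computation with distances. Its geometry consists of two short lemmas about a single pair of cliques. The only result we use without proof is that 2-SAT is solvable in linear time~\cite{APT}.

Several ingredients are known. The reduction to balls (Section~\ref{sec:balls}) is the ball growing of Nieberg, Hurink and Kern~\cite{NHK}, which~\cite{PS} applied to MCP; we grow one layer at a time, as in~\cite{F}. Guessing a few vertices so that all lists have size two is a standard method in graph coloring; see Edwards~\cite{E}. The statement of Lemma~\ref{lem:line} is the two-clique case of the separation theorem, and it underlies the $2$-clustering algorithms of Avis~\cite{A} and Asano et al.~\cite{ABKY}; we give a direct proof. The proof of Lemma~\ref{lem:four} implicitly uses the circular hull of two points (see~\cite{HS}). To our knowledge, Lemmas~\ref{lem:four} and~\ref{lem:lists} are new.

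We write $n$ for the number of vertices and $N[v]$ for the set consisting of $v$ and its neighbors. The size of a minimum clique partition of a graph $H$ is $\opt(H)$, and $\opt(X)=\opt(G[X])$ for $X\subseteq V$. The empty set counts as a clique. In proofs about a UDG we fix a realization and identify the vertices with their points; no general position is assumed. The closed disk of radius $1$ centered at $x$ is $D(x)$.

\section{A Weakly Robust PTAS for UDGs Using Adjacency}\label{sec:ptas}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$ and $0<\eps\le1$, runs in time $n^{O(\eps^{-4}\log^4(2/\eps))}$ and outputs either a clique partition of $G$ or a certificate that $G$ is not a UDG. The certificate can be checked within the same time bound. If $G$ is a UDG, the output is a partition into at most $(1+\eps)\,\opt(G)$ cliques.
\end{theorem}

The theorem of~\cite{PS} follows by discarding the edge-lengths. Our certificate rules out every realization, and in particular those with the given lengths.

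We cut the graph into balls that need few cliques, and we solve each ball exactly by the following procedure.

\begin{theorem}\label{thm:exact}
There is a procedure $\mathrm{Exact}(H,K)$ that, given an $n$-vertex graph $H$ and an integer $K\ge1$, runs in time $n^{O(K^2)}$ and either fails or returns a partition of $H$ into at most $K$ cliques. If $H$ is a UDG and $\opt(H)\le K$, it returns a minimum clique partition.
\end{theorem}

Section~\ref{sec:balls} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:exact}. Section~\ref{sec:two} contains the geometry, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\subsection{Reduction to Balls of Small Radius}\label{sec:balls}

Algorithm~\ref{alg:grow} maintains the set $W$ of vertices not yet covered. We write $B_r(v)$ for the set of vertices within $r$ hops of $v$ in the current graph $G[W]$.

\begin{algorithm}[ht]
\caption{Grow$(G,\eps)$}\label{alg:grow}
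\begin{algorithmic}[1]
\STATE $\mathcal C\leftarrow\emptyset$; $W\leftarrow V$
\WHILE{$W\neq\emptyset$}
  \STATE Choose any $v\in W$; $r\leftarrow0$; $\mathcal C_0\leftarrow\{\{v\}\}$
  \REPEAT
    \STATE $r\leftarrow r+1$; $\mathcal C_r\leftarrow\mathrm{Exact}(G[B_r(v)],(3r+1)^2)$
    \IF{this call fails}
      \RETURN ``not a UDG'', with certificate $(B_r(v),v,r)$
    \ENDIF
  \UNTIL{$|\mathcal C_r|\le(1+\eps)\,|\mathcal C_{r-1}|$}
  \STATE $\mathcal C\leftarrow\mathcal C\cup\mathcal C_r$; $W\leftarrow W\setminus B_r(v)$
\ENDWHILE
\RETURN $\mathcal C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:few}
If $G$ is a UDG, then $\opt(B_r(v))\le(3r+1)^2$.
\end{lemma}
\begin{proof}
The ball lies in the disk of radius $r$ around $v$. This disk is covered by $(3r+1)^2$ squares of side $2/3$, and each such square has diameter less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
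On any input, if the inner loop continues past radius $r$, then
\[
(1+\eps)^r<|\mathcal C_r|\le(3r+1)^2 .
\]
Hence all radii are $O(\eps^{-1}\log(2/\eps))$. The outer loop runs at most $n$ times, so the time bound follows from Theorem~\ref{thm:exact}.

By Lemma~\ref{lem:few} and Theorem~\ref{thm:exact}, a failed call proves that $G$ is not a UDG. To check the certificate $(B,v,r)$, verify that all of $B$ is within $r$ hops of $v$ in $G[B]$ and repeat the call. If no call fails, the output is a clique partition.

Now let $G$ be a UDG. Then no call fails and every $\mathcal C_r$ is optimal for its ball. Consider an iteration of the outer loop with final radius $r$. No edge joins $B_{r-1}(v)$ to $W\setminus B_r(v)$, so no clique meets both sets. Therefore
\[
|\mathcal C_r|\le(1+\eps)\,\opt(B_{r-1}(v))\le(1+\eps)\bigl(\opt(W)-\opt(W\setminus B_r(v))\bigr).
\]
Summed over all iterations, the right side telescopes to $(1+\eps)\,\opt(G)$.
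\end{proof}

\subsection{Four Witnesses for a Pair of Cliques}\label{sec:two}

We first show that two cliques can be rearranged to lie on opposite sides of a line. The line is used only in the proof of Lemma~\ref{lem:four}; the algorithm never looks for it.

\begin{lemma}\label{lem:line}
Let $U$ be the union of two cliques $A$ and $B$ of a UDG. Then there is a line avoiding $U$ such that the points of $U$ on each side of it form a clique.
\end{lemma}
\begin{proof}
An \emph{arrow} is a pair $(a,b)\in A\times B$ with $|b-a|>1$. We need a line that avoids $U$ and separates the two ends of every arrow. We may assume that some arrow exists.

For a unit vector $e$, view the plane so that $e$ points to the right. That is, the \emph{height} of $x$ is $\ip{x}{e^\perp}$, where $e^\perp$ is $e$ turned counterclockwise by a right angle. For arrows $P$ and $Q$, possibly equal, write $P\preceq_e Q$ if the top end of $P$ is no higher than the bottom end of $Q$. If for some $e$ this relation is empty, then the highest bottom end is strictly below the lowest top end. Any horizontal line strictly between them that avoids $U$ is then as required. So suppose, for a contradiction, that for every $e$ there are arrows $P=(a,b)$ and $Q=(a',b')$ with $P\preceq_e Q$.

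We claim that \emph{any such $P$ and $Q$ both point strictly to the right or both point strictly to the left}. Since $|a-a'|\le1$, $|b'-b|\le1$ and $|b-a|>1$, the Cauchy--Schwarz inequality gives
\begin{align*}
\ip{b-a}{b-a'}&=|b-a|^2+\ip{b-a}{a-a'}>0,\\
\ip{b-a}{b'-a}&=|b-a|^2+\ip{b-a}{b'-b}>0.
\end{align*}
By symmetry, $b'-a'$ also has positive inner product with both $b-a'$ and $b'-a$. The vector $b-a'$ has height at most $0$ and $b'-a$ has height at least $0$, so some convex combination of the two equals $\lambda e$ for a real $\lambda$. Then $\lambda\ip{b-a}{e}>0$ and $\lambda\ip{b'-a'}{e}>0$, which proves the claim.

Let $\sigma(e)\in\{+1,-1\}$ be the common sign of $\ip{b-a}{e}$ and $\ip{b'-a'}{e}$. It does not depend on the choice of $P$ and $Q$. Indeed, suppose that also $P'\preceq_e Q'$ and, say, the top of $P$ is no higher than the top of $P'$. Then $P\preceq_e Q'$, so all four arrows point the same way.

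For each sign $s$, the set $\{e:\sigma(e)=s\}$ is closed: it is the union, over the finitely many pairs $P=(a,b)$ and $Q$, of the closed sets $\{e: P\preceq_e Q,\ s\ip{b-a}{e}\ge0\}$. The unit circle is connected, so $\sigma$ is constant. But $P\preceq_e Q$ implies $Q\preceq_{-e}P$, and hence $\sigma(-e)=-\sigma(e)$, a contradiction.
\end{proof}

The next lemma is the only property of UDGs on which the exact procedure relies. Its statement mentions nothing but adjacency.

\begin{lemma}\label{lem:four}
Let $U$ be a union of two cliques of a UDG. Then there is a set $S\subseteq U$ with $|S|\le4$ such that, for every vertex $v\notin U$ with $S\subseteq N[v]$, the set $U\cup\{v\}$ is a union of two cliques.
\end{lemma}
\begin{proof}
Let $\ell$ be the line of Lemma~\ref{lem:line}. Call a vertex $v\notin U$ \emph{blocked} if it has non-neighbors in $U$ on both sides of $\ell$, and in that case fix one on each side, $p_v$ and $q_v$. A vertex that is not blocked can join the clique on one side of $\ell$. So it suffices to find a set $S$ that contains a non-neighbor of every blocked vertex. If there are no blocked vertices, take $S=\emptyset$.

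We claim that for each blocked $v$ there is a point $x_v\in\ell$ with
\begin{equation}\label{eq:x}
v\notin D(x_v)\qquad\text{and}\qquad D(p_v)\cap D(q_v)\subseteq D(x_v).
\end{equation}
Given this, let $x_u$ and $x_w$ be the first and the last of these points along $\ell$, and put $S=\{p_u,q_u,p_w,q_w\}$. If a blocked $v$ were adjacent to all of $S$, then by~\eqref{eq:x} the disk $D(v)$ would contain $x_u$ and $x_w$. By convexity it would contain $x_v$, contrary to~\eqref{eq:x}.

To prove the claim, we bend the segment $p_vq_v$ around $D(v)$ and take a point where it meets $\ell$. Place the origin at $v$, write $p=p_v$ and $q=q_v$, and let $\rho=\min(|p|,|q|)>1$. If the segment $pq$ contains the origin, then $|p-q|>2$, so $D(p)\cap D(q)=\emptyset$ and any point of $\ell\setminus D(v)$ will do. Otherwise, as $m$ moves along the segment, the point
\[
x=\max(1,\rho/|m|)\cdot m
\]
moves continuously from $p$ to $q$. Fix $m$ so that $x\in\ell$. We have $|x|\ge\rho>1$, so $v\notin D(x)$.

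Let $t\in D(p)\cap D(q)$. If $|m|\ge\rho$, then $x=m$, which lies in $D(t)$ by convexity. If $|m|<\rho$, then $|x|=\rho$, and we use the inequality
\[
2\ip{t}{y}\ \ge\ |t|^2+\rho^2-1 .
\]
It holds for $y=p$ and $y=q$, because these points satisfy $|t-y|\le1$ and $|y|\ge\rho$. By linearity it holds for $y=m$. Its right side is positive, so it also holds for the larger multiple $y=x$. For $y=x$ it says that $|t-x|\le1$. Thus $x_v=x$ satisfies~\eqref{eq:x}.
\end{proof}

\subsection{An Optimal Clique Partition from 2-SAT}\label{sec:exact}

Let $S_1,\dots,S_k$ be sets of vertices of a graph $H$. The \emph{list} $L(v)$ of a vertex $v$ consists of the two smallest indices $i$ with $S_i\subseteq N[v]$, or of all such indices if there are fewer than two. A partition of the vertices into cliques $C_1,\dots,C_k$ \emph{obeys} the lists if $i\in L(v)$ whenever $v\in C_i$. Algorithm~\ref{alg:exact} tries all small choices of the sets $S_i$.

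\begin{algorithm}[ht]
\caption{Exact$(H,K)$}\label{alg:exact}
\begin{algorithmic}[1]
\FOR{$k=1$ to $\min(K,|V(H)|)$}
  \FORALL{$S_1,\dots,S_k\subseteq V(H)$ with $\sum_i|S_i|\le2k^2$}
    \STATE Compute the lists $L(v)$
    \IF{some clique partition $C_1,\dots,C_k$ obeys the lists}
      \RETURN its nonempty cliques
    \ENDIF
  \ENDFOR
\ENDFOR
\RETURN ``fail''
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lists}
Let $H$ be a UDG and let $k=\opt(H)$. Then there are sets $S_1,\dots,S_k$ with $\sum_i|S_i|\le2k^2$ whose lists are obeyed by some clique partition $C_1,\dots,C_k$.
\end{lemma}
\begin{proof}
Among all partitions into $k$ cliques, choose one for which $(|C_k|,|C_{k-1}|,\dots,|C_1|)$ is lexicographically smallest. For $i<j$, let $S_{ij}$ be the set that Lemma~\ref{lem:four} gives for $U=C_i\cup C_j$. Let $S$ be the union of all the sets $S_{ij}$, and put $S_i=S\cap C_i$. Then $\sum_i|S_i|\le4\binom k2\le2k^2$ and $S_{ij}\subseteq S_i\cup S_j$.

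Let $v\in C_h$. Since $C_h$ is a clique, $S_h\subseteq N[v]$. So if $h\notin L(v)$, there are indices $i<j<h$ with $S_i\cup S_j\subseteq N[v]$. By the choice of $S_{ij}$, the set $C_i\cup C_j\cup\{v\}$ splits into two cliques. Use these as the new $C_i$ and $C_j$, and delete $v$ from $C_h$. This decreases $|C_h|$ and changes no later clique, which contradicts the choice of the partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The test in Step~4 is an instance of 2-SAT. Take a variable $z_{v,i}$ for each vertex $v$ and each $i\in L(v)$. For each $v$, write the clause $\bigvee_{i\in L(v)}z_{v,i}$; it has at most two literals, and it is false if $L(v)=\emptyset$. For all distinct non-adjacent $u,v$ and all $i\in L(u)\cap L(v)$, write the clause $\neg z_{u,i}\vee\neg z_{v,i}$. A clique partition that obeys the lists gives a satisfying assignment. Conversely, given a satisfying assignment, placing each $v$ in one set $C_i$ with $z_{v,i}$ true gives a clique partition that obeys the lists. This holds in every graph.

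For each $k\le\min(K,n)$ there are at most $(nk+1)^{2k^2}$ choices in Step~2, so the total time is $n^{O(K^2)}$. Any partition returned in round $k$ has at most $k$ cliques, so no round with $k<\opt(H)$ succeeds. If $H$ is a UDG and $\opt(H)\le K$, then round $k=\opt(H)$ succeeds by Lemma~\ref{lem:lists}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The exponent can be lowered by a packing argument of Dumitrescu and Pach~\cite{DP}. In the proof of Lemma~\ref{lem:lists}, pick $c_i\in C_i$ for each $i$. If $|c_i-c_j|>2$, then $c_i$ and $c_j$ have no common neighbor, and we may take $S_{ij}=\{c_i,c_j\}$. For fixed $i$, the cliques $C_j$ with $|c_i-c_j|\le2$ lie in a disk of radius $3$. The vertices in such a disk can be covered by $100$ cliques, as in Lemma~\ref{lem:few}, so by optimality there are at most $99$ such indices $j\neq i$. Hence $|S|\le k+4\cdot99k/2<200k$. With $200k$ in place of $2k^2$, Algorithm~\ref{alg:exact} takes time $n^{O(K)}$, and the PTAS takes time $n^{O(\eps^{-2}\log^2(2/\eps))}$.

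Like the algorithm of~\cite{PS}, ours is not known to be robust in the full sense of~\cite{RS}: on a graph that is not a UDG, we prove nothing about the size of the partition it may return. We have also not treated the distributed algorithm of~\cite{PS} or its $(2+\eps)$-approximation for vertex weights. The exchange in Lemma~\ref{lem:lists} can move a heavy vertex into a light clique, so it does not directly give a PTAS for the weighted problem.

\end{document}
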